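\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Ft}{{\mathbb F_2}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\vv}{{\mathfrak v}}
\newcommand{\um}{{\underline M}}
\newcommand{\tc}{{\sf TC}}
\newcommand{\cat}{{\sf cat}}
\newcommand{\pcd}{{\sf pcd}}
\newcommand{\cd}{{\rm cd}}
\newcommand{\hd}{{\rm hd}}
\newcommand{\Hom}{{\rm Hom}}

\title[Topological complexity of aspherical spaces]{Higher topological complexity of aspherical spaces is stable but not cohomological}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Farber and Oprea characterised $\tc_r(\pi)=\tc_r(K(\pi,1))$ as the least dimension into which a canonical map between two classifying spaces of $\pi^r$ can be equivariantly compressed. We show that it is enough to compress this map stably, for every countable group $\pi$ and every $r\ge 2$. We then show that stable homotopy cannot be replaced by cohomology: for any $1\le j\le l$ there is a finite aspherical complex, of dimension $n=\cd(\pi)$, such that for all $r\ge 2$ one has $\tc_r(\pi)=rn-j$, while the canonical class has height $rn-l$. Thus the natural analogue of the Eilenberg--Ganea theorem fails by an arbitrarily large amount, already for $r=2$. We also prove that a finite aspherical complex satisfies $\tc_r(\pi)=(r-1)\,\cd(\pi)$ only if $\pi$ is abelian.
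\end{abstract}

\maketitle

\section{Introduction and statement of the results}

\subsection{}
A robot with configuration space $X$ is given a list of $r\ge 2$ states and has to find a motion visiting them in order. A rule for doing this is a section of the fibration $X^I\to X^r$ which evaluates a path at $r$ equally spaced times. The \emph{higher}, or \emph{sequential}, \emph{topological complexity} $\tc_r(X)$ is the least $k$ such that $X^r$ is the union of $k+1$ open sets, each carrying a continuous rule of this kind. The invariant $\tc=\tc_2$ is due to Farber \cite{Far03}, and its extension to $r>2$ is due to Rudyak \cite{Rud}.

\subsection{Aspherical spaces}
For $X=K(\pi,1)$ one writes $\tc_r(\pi)=\tc_r(X)$. The Lusternik--Schnirelmann category of such a space equals the cohomological dimension $\cd(\pi)$, by the theorem of Eilenberg and Ganea \cite{EG} as completed by Stallings and Swan. Equivalently, it is the height of one universal class of degree one. Farber \cite{Far06} asked for an algebraic description of $\tc(\pi)$.

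Farber and Oprea \cite{FO} described $\tc_r(\pi)$ by an equivariant compression problem, see Theorem \ref{FO} below; the case $r=2$ is due to Farber, Grant, Lupton and Oprea \cite{FGLO}. They deduced a lower bound from Bredon cohomology. This bound, which we denote by $\pcd_r(\pi)$, is the height of the canonical class of Costa and Farber \cite{CF}, \cite{EFMO}. It underlies the results of \cite{FM}, \cite{Dr2}, \cite{HL} on hyperbolic groups and the general estimates of \cite{BCE}, \cite{EFMO}, \cite{JK}, \cite{EM}. The exact analogue of the Eilenberg--Ganea theorem would be the equality
\begin{equation}\label{hope}
\tc_r(\pi)=\pcd_r(\pi).
\end{equation}
It is known to hold when $\tc_r(\pi)$ has the largest possible value $\cd(\pi^r)$, see \cite{CF}, \cite{BCE}, \cite{EM}. To our knowledge it has been undecided in general.

\subsection{}
In this paper we determine how far the characterisation of Farber and Oprea can be linearised. Theorem \ref{stable} replaces their unstable condition by the vanishing of a single stable homotopy class. Theorem \ref{gap} shows that the next step is impossible: (\ref{hope}) is false, and the difference between the two sides is unbounded. It also determines which pairs of values $(\cd(\pi^r)-\tc_r(\pi),\ \cd(\pi^r)-\pcd_r(\pi))$ occur for finite aspherical complexes. Along the way we prove Theorem \ref{abelian}, which identifies the finite aspherical complexes of least possible complexity.

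\section{A lower bound for $\tc_r(\pi)$}

\subsection{}
We begin with the statement which needs no equivariant language. If $\pi$ has a finite classifying space and $n=\cd(\pi)$, then $\cd(\pi\times\pi)=2n$ by a theorem of Dranishnikov \cite{Dr1}. Iteration and subadditivity give $\cd(\pi^s)=sn$ for all $s$. The standard estimates $\cat(X^{r-1})\le\tc_r(X)\le\cat(X^r)$ therefore read
$$(r-1)n\le \tc_r(\pi)\le rn.$$
The torus attains the left-hand value. Up to homotopy, nothing else does.

\begin{theorem}\label{abelian}
Let $X$ be a finite aspherical complex whose fundamental group $\pi$ is not abelian. Then
$$\tc_r(\pi)\ge (r-1)\,\cd(\pi)+1\quad\mbox{for all}\quad r\ge 2.$$
In particular, a finite aspherical complex satisfies $\tc(X)=\cat(X)$ if and only if it is homotopy equivalent to a torus.
\end{theorem}

The bound is attained by $\Z^n\ast\Z$ for all $n\ge1$ and $r\ge2$, by the formula for right angled Artin groups \cite{GGY}, \cite[Theorem 7.2]{FO}. The closest earlier result is the inequality $\tc_r(\pi)\ge rn-\max_{g\ne1}\cd(C(g))$ of \cite{EFMO}, where $C(g)$ is the centraliser of $g$. It gives Theorem \ref{abelian} when all these centralisers have dimension less than $n$.

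Theorem \ref{abelian} is proved in \S\ref{sec:abelian}.

\section{Statement of the main results}

\subsection{}
Let $G=\pi^r$ and let $\Delta\subset G$ be the diagonal. Let $\D$ be the family consisting of the trivial subgroup and the finite intersections of conjugates of $\Delta$. As a model of the classifying space $E_\D(G)$ we use, following \cite{FO}, the infinite join
$$E=G/\Delta\ast G/\Delta\ast\cdots.$$
Its $k$-skeleton is denoted by $E^{(k)}$. If $E(G)$ is a contractible free $G$-CW-complex, there is a $G$-map $f:E(G)\to E$, and any two are $G$-homotopic.

\begin{theorem}[Farber--Oprea]\label{FO}
One has $\tc_r(\pi)\le k$ if and only if $f$ is $G$-homotopic to a map into $E^{(k)}$, that is, if and only if there is a $G$-map $E(G)\to E^{(k)}$.
\end{theorem}

This is \cite[Theorem 3.1]{FO} for groups with a finite classifying space; for arbitrary groups see \cite[Theorem 1.1]{JK}.

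\subsection{}
Consider the composition
$$f_k:\ E(G)\stackrel f\longrightarrow E\longrightarrow E/E^{(k)}\longrightarrow\Omega^\infty\Sigma^\infty\big(E/E^{(k)}\big).$$
Its $G$-homotopy class is an element of an abelian group, namely a twisted stable cohomotopy group of $K(\pi,1)^r$.

\begin{theorem}\label{stable}
Let $\pi$ be a countable group and $r\ge2$. Then $\tc_r(\pi)\le k$ if and only if $f_k$ is $G$-homotopic to the constant map to the base point.
\end{theorem}

It is classical that a stable cohomotopy Euler class is a complete obstruction in a range of dimensions, see \cite{CJ}, \cite{KW}, and for $r\ge3$ this principle suffices. For $r=2$ the case $k=\cd(\pi)$ can lie outside the range. We settle it by the argument which proves Theorem \ref{abelian}.

\subsection{}
For a Bredon module $\um$ with principal component $M=\um(G/1)$, the map $f$ induces a homomorphism
$$\Phi:H^k_\D(G;\um)\to H^k(G;M).$$
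Let $\pcd_r(\pi)$ be the supremum of the degrees $k$ in which $\Phi\neq0$ for some $\um$; the name \emph{principal component dimension} comes from \cite{JK}. Theorem \ref{FO} implies $\pcd_r(\pi)\le\tc_r(\pi)$, which is \cite[Theorem 5.1]{FO}.

\begin{theorem}\label{gap}
For any integers $1\le j\le l$ there is a finite aspherical complex $X$ with fundamental group $\pi$ and with $n=\dim X=\cd(\pi)=3l-2j+7$, such that
$$\tc_r(\pi)=rn-j\quad\mbox{and}\quad\pcd_r(\pi)=rn-l\quad\mbox{for all}\quad r\ge2.$$
\end{theorem}

For instance, there is an $11$-dimensional finite aspherical complex with $\tc(X)=21$ whose canonical class has height $20$.

\begin{corollary}\label{pairs}
Fix $r\ge2$, let $\pi$ range over the groups with a finite classifying space, and write $n=\cd(\pi)$. The pairs $(rn-\tc_r(\pi),\,rn-\pcd_r(\pi))$ which occur are exactly $(0,0)$ and the pairs $(j,l)$ with $1\le j\le l$. If $n\le2$, then (\ref{hope}) holds.
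\end{corollary}

Theorem \ref{stable} and Corollary \ref{pairs} are proved in \S\ref{sec:stable}, and Theorem \ref{gap} in \S\S\ref{sec:L}--\ref{sec:gap}.

\subsection{}
Our construction builds on several earlier ideas. Bolotov \cite{Bol} used the Hopf map to obstruct the compression of a classifying map. Dranishnikov and Kuanyshov \cite{DK} showed that the category of a group homomorphism can exceed its cohomological dimension. Grant \cite{Gr} obtained upper bounds for $\tc$ from torus actions and central subgroups. The cube complex of \S\ref{sub:Y} is that of Davis \cite{Dav}, and Lemma \ref{retract} is an equivariant form of one summand of the splitting in \cite{BBCG}. We combine these by placing a Hopf map in the links of the singular orbits of a torus action on an aspherical space.

\section{Bredon cohomology and the proof of Theorem \ref{abelian}}\label{sec:abelian}

\subsection{}\label{sub:E}
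We shall use two properties of the join $E$. First, $E^H$ is contractible for every subgroup $H$ of a conjugate of $\Delta$. Hence any $G$-CW-complex whose isotropy groups are of this kind admits a cellular $G$-map to $E$. Second, a central subgroup of $G$ contained in $\Delta$ acts trivially on $E$.

Call a class in $H^k(G;M)$ \emph{essential} if it has the form $f^\ast[c]$ for a cocycle $c\in\Hom_G(C_k(E),M)$. Every class in the image of $\Phi$ is essential. Conversely, every essential class lies in the image of $\Phi$ for the Bredon module $G/H\mapsto M^H$.

The \emph{canonical class} $\vv\in H^1(G;I)$ is the class of the extension $0\to I\to\Z[G/\Delta]\to\Z\to0$. The following lemma is standard, compare \cite{FGLO}, \cite{BCE}.

\begin{lemma}\label{chain}
Let $R_\ast=C_\ast(E(G))$ and $k\ge0$. The following are equivalent:
\begin{itemize}
\item[(a)] $\pcd_r(\pi)\le k$;
\item[(b)] $\vv^{k+1}=0$;
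\item[(c)] there is an augmentation preserving $G$-chain map $R_\ast\to C_\ast(E^{(k)})$.
\end{itemize}
\end{lemma}

\begin{proof}
Both $C_\ast(E)$ and the spliced complex $\Z[G/\Delta]\otimes I^{\otimes\ast}$ are $\Delta$-split resolutions of $\Z$ by modules induced from $\Delta$, so they are $G$-chain homotopy equivalent. The $i$-cocycles of the second complex are the $G$-homomorphisms $I^{\otimes i}\to M$. Thus the essential classes of degree $i$ are the images of $\vv^i$ under coefficient homomorphisms. In particular (a) implies (b).

Assume (b), and let $\varphi:R_\ast\to C_\ast(E)$ be induced by $f$. The cocycle $\partial:C_{k+1}(E)\to\partial C_{k+1}(E)$ pulls back to a coboundary, so $\partial\varphi_{k+1}=t\partial$ for some $G$-homomorphism $t:R_k\to\partial C_{k+1}(E)$. Then $\varphi_0,\dots,\varphi_{k-1},\varphi_k-t$ is a chain map as in (c).

Finally, a chain map as in (c) is homotopic to $\varphi$ as a map into $C_\ast(E)$, which gives (a).
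\end{proof}

\begin{corollary}\label{subgroup}
If a subgroup $K\subset G$ meets every conjugate of $\Delta$ trivially, then $\pcd_r(\pi)\ge\cd(K)$. In particular $\pcd_r(\pi)\ge\cd(\pi^{r-1})$.
\end{corollary}

\begin{proof}
Both $R_\ast$ and $C_\ast(E)$ are free resolutions of $\Z$ over $\Z[K]$. If $\pcd_r(\pi)\le k$, a $K$-homotopy equivalence between them factors through a complex of length $k$.
\end{proof}

\subsection{}
We write $\hd$ for homological dimension. By \cite[Theorem 4.6]{Bie}, one has $\hd=\cd$ for groups with a finite classifying space, and $\hd\le\cd\le\hd+1$ for countable groups. Hence Theorem \ref{abelian} follows from the next proposition.

\begin{proposition}\label{rigid}
Let $n=\cd(\pi)<\infty$ and $N=(r-1)n$. If $\hd(\pi^{r-1})=N$ and $\pcd_r(\pi)\le N$, then $\pi\cong\Z^n$.
\end{proposition}

\begin{proof}
We may assume $n\ge1$. Let $\Theta\subset\pi$ be the subgroup of elements with finitely many conjugates. A finitely generated subgroup of $\Theta$ has centre of finite index, so its commutator subgroup is finite by Schur's theorem. As $\pi$ is torsion free, $\Theta$ is torsion free abelian. Put $\Pi=\pi^{r-1}$. We claim that
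\begin{equation}\label{onto}
H_N(\Theta^{r-1};M)\to H_N(\Pi;M)\quad\mbox{is onto for every right $\Pi$-module }M.
\end{equation}

Write $G=\pi\times\Pi$ and identify $G/\Delta$ with $\Pi$, the action being $(g,p)\cdot x=pxg^{-1}$; here $\pi$ is embedded diagonally in $\Pi$. Let $C_i=\Z[\Pi^{i+1}]$ be the standard resolution of $\Pi$, with the resulting $G$-action. Sending a simplex of $E$ to its sequence of vertices gives a $G$-chain map $C_\ast(E)\to C_\ast$. By Lemma \ref{chain} there is therefore an augmentation preserving $G$-chain map $R_\ast\to C_{\le N}$. It induces $\pi$-equivariant homomorphisms
$$H_N(M\otimes_\Pi R_\ast)\to H_N(M\otimes_\Pi C_{\le N})\to H_N(M\otimes_\Pi C_\ast)=H_N(\Pi;M)$$
whose composition is an isomorphism. Each $g\in\pi$ acts on $R_\ast$ by an augmentation preserving $\Pi$-chain map, so it acts trivially on the first group. The middle group is the group of cycles in $M\otimes_\Pi C_N$. Thus every class in $H_N(\Pi;M)$ is represented by a $\pi$-invariant \emph{cycle}.

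Now $M\otimes_\Pi C_N$ is the direct sum of copies of $M$ indexed by the symbols $[p_1|\cdots|p_N]$, $p_i\in\Pi$, and $\pi$ permutes the summands by conjugating all the $p_i$ simultaneously. The support of an invariant cycle is a finite invariant set of symbols. So all the $p_i$ occurring in it lie in $\Theta^{r-1}$. This proves (\ref{onto}).

Since $\hd(\Pi)=N$, we obtain $\hd(\Theta^{r-1})\ge N$. The homological dimension of a torsion free abelian group is its rank, so $\Theta$ contains a subgroup $S\cong\Z^n$. Its centraliser $\pi'$ has finite index in $\pi$, and $\cd(\pi')=n$. Choose a free module $M'=\bigoplus\Z[\pi']$ with $H^n(\pi';M')\ne0$. We have $H^i(S;M')=0$ for $i\ne n$ and $H^n(S;M')=\bigoplus\Z[\pi'/S]$. The Lyndon--Hochschild--Serre spectral sequence shows that $\Z[\pi'/S]$ has a nonzero invariant element. Hence $\pi'/S$ is finite.

So $\pi$ is torsion free and virtually $\Z^n$. Then $\Pi$ is the fundamental group of a closed flat $N$-manifold, and $\Theta^{r-1}$ has finite index in it. If $M$ is the orientation module, the map in (\ref{onto}) is multiplication by this index on $\Z$. Therefore the index is $1$, and $\pi=\Theta\cong\Z^n$.
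\end{proof}

\section{Proof of Theorem \ref{stable}}\label{sec:stable}

\subsection{}
For a discrete group $\Gamma$, a \emph{$\Gamma$-spectrum} means a spectrum with a $\Gamma$-action. A $\Gamma$-map is an equivalence if it is one on underlying spectra, and $[-,-]_\Gamma$ denotes morphisms in the resulting (Borel) homotopy category. We use three standard facts.
\begin{itemize}
\item[(S1)] If $W$ is $k$-connected and $M$ is a pointed $\Gamma$-CW-complex of dimension $\le k$, free away from the base point, then $[\Sigma^\infty M,W]_\Gamma=0$.
\item[(S2)] Reduced chains define an exact monoidal functor $C_\ast$ from $\Gamma$-spectra to the derived category of $\Z[\Gamma]$. It sends the Hopf map $\eta:S^1\to S^0$ to zero.
\item[(S3)] A $\Gamma$-spectrum with finite underlying spectrum has a Spanier--Whitehead dual.
\end{itemize}
In this language the class of $f_k$ lies in $[\Sigma^\infty E(G)_+,\Sigma^\infty(E/E^{(k)})]_G$.

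\subsection{}
If $\tc_r(\pi)\le k$, then $f_k$ is null by Theorem \ref{FO}. Suppose conversely that $f_k$ is null. By (S2) the chain map $R_\ast\to C_\ast(E,E^{(k)})$ is null-homotopic, so all essential classes of degree $>k$ vanish. With Corollary \ref{subgroup} this gives
$$n:=\cd(\pi)\le\cd(\pi^{r-1})\le\pcd_r(\pi)\le k.$$
If $\pi$ is abelian, then $G/\Delta\cong\pi^{r-1}$ is a group acting freely on $E$. Since its cohomological dimension is at most $k$, the Eilenberg--Ganea theorem gives an equivariant map $E\to E^{(k)}$, and we are done.

Assume that $\pi$ is not abelian. We claim that
\begin{equation}\label{range}
k\ge2\quad\mbox{and}\quad\cd(G)\le2k-1.
\end{equation}
If $k>n$, this follows from $n\ge1$ and $\cd(G)\le n+k$. Let $k=n$. Then $r=2$, since otherwise $\pi^{r-1}$ contains the group $\pi\times\Z$ of dimension $n+1$. Proposition \ref{rigid} shows that $\hd(\pi)\le n-1$. Hence $n\ge2$ and $\hd(G)\le2n-2$. As $G$ is countable, $\cd(G)\le2n-1$. This proves (\ref{range}); it is the only place where countability is used.

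\subsection{}
By (\ref{range}) and \cite{EG} we may choose $E(G)$ of dimension at most $\max\{3,\cd(G)\}\le2k-1$. Let $E'$ be the homotopy fibre of $E\to\Omega^\infty\Sigma^\infty(E/E^{(k)})$ over the base point. A null-homotopy of $f_k$ defines a $G$-map $E(G)\to E'$. There is also a natural $G$-map $E^{(k)}\to E'$. Since $E$ is contractible, its effect on $\pi_i$ is the composition
$$\pi_i(E^{(k)})\cong\pi_{i+1}(E,E^{(k)})\to\pi_{i+1}(E/E^{(k)})\to\pi^s_{i+1}(E/E^{(k)})\cong\pi_i(E').$$
The space $E^{(k)}$ is $(k-1)$-connected and the pair $(E,E^{(k)})$ is $k$-connected. By homotopy excision \cite[Proposition 4.28]{Hat} and the Freudenthal theorem, the composition is bijective for $i\le2k-2$ and surjective for $i=2k-1$. The cells of $E(G)$ are free and have dimension at most $2k-1$, so the map $E(G)\to E'$ lifts cell by cell, up to $G$-homotopy, to $E^{(k)}$. Theorem \ref{FO} gives $\tc_r(\pi)\le k$. \qed

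\subsection{Proof of Corollary \ref{pairs}}\label{sub:top}
We first recover the known implication
\begin{equation}\label{top}
\pcd_r(\pi)\le rn-1\quad\Longrightarrow\quad\tc_r(\pi)\le rn-1.
\end{equation}
Put $k=rn-1$. The space $E/E^{(k)}$ is $k$-connected and $\cd(G)=k+1$. So the group containing the class of $f_k$ is $H^{k+1}(G;H_{k+1}(E/E^{(k)}))$. In it, $f_k$ is the pull-back of the tautological cocycle on $E$. It is essential, hence zero, and Theorem \ref{stable} gives (\ref{top}). This argument does not use Theorem \ref{gap}.

By (\ref{top}) and the inequalities $\pcd_r\le\tc_r\le rn$, only the listed pairs can occur. A non-abelian free group realises $(0,0)$ by Proposition \ref{rigid}, and Theorem \ref{gap} realises the others. If $n\le2$, then Proposition \ref{rigid} shows that either $\pi\cong\Z^n$ or $\pcd_r(\pi)\ge rn-1$. In both cases (\ref{hope}) holds. \qed

\section{A free complex with a hidden Hopf map}\label{sec:L}

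\subsection{}
Fix $d\ge1$ and put
$$A=4\Z^d,\qquad F=\Z^d/A,\qquad T=\R^d/A,\qquad q=2d+5,\qquad n=q+d.$$
The finite group $F$ acts freely on the torus $T$ by translations. For an $F$-space $L$, let $SL$ be its unreduced suspension, based at one pole. Thus $SL$ is the cofibre of $L_+\to S^0$.

\begin{proposition}\label{link}
There is a finite flag simplicial complex $L$ of dimension $q-1$, with a free simplicial $F$-action, such that $Z=\Sigma^\infty SL$ has the following properties.
\begin{itemize}
\item[(a)] $H_q(Z;\Z)\ne0$.
\item[(b)] In the derived category of $\Z[F]$, the projection $C_\ast(Z)\otimes C_\ast(T)\to C_\ast(Z)$ factors through a bounded complex of free modules concentrated in degrees $\le q$.
\item[(c)] There are an $(n-2)$-connected $F$-spectrum $W$ and a map $Z\to W$ whose composition with the projection $Z\wedge T_+\to Z$ is nonzero.
\end{itemize}
\end{proposition}

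So the projection $Z\wedge T_+\to Z$, whose source has dimension $n$, can be compressed by $d$ dimensions on chains, but not by two dimensions in stable homotopy. The rest of this section contains the proof.

\subsection{The construction}
Put $a=d+2$ and $e=2d+3$, so that $e=2a-1=q-2$. Let $J^i$ be the $i$-skeleton of a model of $E(F)$ with finitely many cells in each dimension. Let $Q_i=\Sigma^\infty SJ^i$ and $P=\Sigma^\infty(J^e/J^a)$. There is a cofibre sequence
$$P\stackrel\delta\longrightarrow Q_a\longrightarrow Q_e\stackrel\kappa\longrightarrow\Sigma P.$$
Define $Z$ by the cofibre sequence
$$\Sigma P\stackrel{\delta\eta}\longrightarrow Q_a\longrightarrow Z\stackrel{\kappa'}\longrightarrow\Sigma^2P.$$
Comparing the two gives a map $\psi:Z\to Q_e$ with $\kappa\psi=\eta\kappa'$.

We realise $Z$ by a space. It is obtained from $Q_a$ by attaching one free cell $F_+\wedge D^{i+2}$ for each orbit of $i$-cells of $J^e$ with $a<i\le e$. Suppose that some stage $Z'$ of this process equals $\Sigma^\infty SL'$ for an $(a-1)$-connected finite free $F$-CW-complex $L'$; initially $L'=J^a$. The next attaching map is an element of $\pi_{i+1}(Z')=\pi_i^s(L')$. As $i\le2a-1$, the Freudenthal theorem represents it by a cellular map $S^i\to L'$. Attaching $F\times D^{i+1}$ to $L'$ along the translates of this map realises the next stage and preserves $(a-1)$-connectivity.

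We arrive at a finite free complex $L$ of dimension $e+1=q-1$. Replace $L/F$ by a homotopy equivalent finite simplicial complex of the same dimension \cite[Theorem 2C.5]{Hat}, pass to the corresponding cover and subdivide barycentrically. This makes $L$ a flag complex.

\subsection{Proof of (a) and (b)}
By (S2) we have
$$C_\ast(Z)\cong C_\ast(Q_a)\oplus C_\ast(\Sigma^2P)$$
in the derived category. The complex $J^e$ is $(e-1)$-connected, and its Euler characteristic is even because $F$ acts freely. Hence $H_e(P)\cong H_e(J^e)\neq0$, which gives (a).

The projection in (b) is the direct sum of the projections for the two summands. It therefore factors through
$$\big(C_\ast(Q_a)\otimes C_\ast(T)\big)\oplus C_\ast(\Sigma^2P).$$
This is a complex of free $\Z[F]$-modules whose top degree is $\max\{a+1+d,\,e+2\}=q$.

\subsection{Proof of (c)}
Let $W_0$ be the fibre of $Sq^2:\Sigma^dH\Ft\to\Sigma^{d+2}H\Ft$, with trivial $F$-action. It is $(d-1)$-connected. The generator $\iota$ of $\pi_d(W_0)=\Z/2$ satisfies $\eta\iota\ne0$, because $Sq^2$ detects $\eta$.

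Let $x_1,\dots,x_d\in H^1(F;\Ft)$ be the coordinate classes. Since $F=(\Z/4)^d$, we have $x_i^2=0$, and the Cartan formula gives $Sq^2(x_1\cdots x_d)=0$. So $x_1\cdots x_d$ lifts to an element
$$x\in[\Sigma^\infty BF_+,W_0]=[S^0,W_0]_F.$$
Let $x_T$ be its restriction to
\begin{equation}\label{torus}
[\Sigma^\infty T_+,W_0]_F=[\Sigma^\infty(T/F)_+,W_0]\cong H^d(T/F;\Ft).
\end{equation}
The product $x_1\cdots x_d$ is the top class of the torus $T/F=\R^d/\Z^d$. Thus $x_T$ is the collapse onto the top cell followed by $\iota$. The top cell of a torus splits off stably, so
$$\eta x_T\ne0.$$

Put $W=Q_e\wedge W_0$. Since $Q_e$ is $e$-connected, $W$ is $(e+d)$-connected, and $e+d=n-2$. For an $F$-spectrum $M$ write $h(M)=[M\wedge T_+,W]_F$, and let $u=1\wedge x_T\in h(Q_e)$.

We claim that $\eta u\ne0$. Let $DQ_e$ be the dual of $Q_e$, and let $\chi:S^0\to DQ_e\wedge Q_e\to S^0$ be coevaluation followed by evaluation. The degree of $\chi$ is the reduced Euler characteristic of $SJ^e$, which is odd. So $\chi$ acts as the identity on the group (\ref{torus}). If $\eta u=1_{Q_e}\wedge\eta x_T$ were zero, then smashing with $DQ_e$ and composing with coevaluation and evaluation would give $\eta x_T=\chi\wedge\eta x_T=0$. This proves the claim.

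The free complexes $Q_a\wedge T_+$ and $\Sigma Q_a\wedge T_+$ have dimension at most $a+2+d\le n-2$. By (S1), $h(Q_a)=h(\Sigma Q_a)=0$. The first equality shows that $u=\kappa^\ast u'$ for some $u'\in h(\Sigma P)$, and $\eta u'\ne0$ by the claim. The second shows that ${\kappa'}^\ast:h(\Sigma^2P)\to h(Z)$ is injective. Therefore
$$\psi^\ast u={\kappa'}^\ast(\eta u')\ne0.$$
The element $\psi^\ast u$ is the composition of the projection $Z\wedge T_+\to Z$ with $(1\wedge x)\psi:Z\to W$. This proves (c). \qed

\section{Proof of Theorem \ref{gap}}\label{sec:gap}

We keep the notation of \S\ref{sec:L}. We first treat the case $j=1$, $l=d$; the general case is deduced in \S\ref{sub:general}.

\subsection{A cube complex}\label{sub:Y}
Let $V$ be the vertex set of $L$. Let $Y\subset[0,1]^V$ consist of the points $y$ for which $\{v\in V:0<y_v<1\}$ is empty or a simplex of $L$. This is a connected cube complex of dimension $q$, and every vertex link is the flag complex $L$. By Gromov's link condition $Y$ is aspherical, see \cite{Dav}.

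The group $F$ acts on $Y$ by permuting coordinates. No nontrivial element preserves a simplex of $L$, so the action is free away from the vertices of $Y$. The stabiliser of a vertex acts on its link by the given action on $L$.

\begin{lemma}\label{retract}
The $F$-spectrum $Z$ is a retract of $\Sigma^\infty Y_+$.
\end{lemma}

\begin{proof}
For a pointed CW-pair $(M,M')$, let $(M,M')^{\wedge L}\subset M^{\wedge V}$ be the union of the subspaces $M^{\wedge\sigma}\wedge (M')^{\wedge(V-\sigma)}$, where $\sigma$ is empty or a simplex of $L$. Maps and homotopies of pointed pairs induce $F$-maps and $F$-homotopies of these spaces. The pair $([0,1]_+,\{0,1\}_+)$ yields $Y_+$. The pair $([0,1],\{0,1\})$, based at $1$, yields the cone on $L$ with its base collapsed, that is, $SL$.

The obvious map from the first pair to the second has a right homotopy inverse after smashing with $S^1$. Indeed, the second pair becomes $(D^2,S^1)$. Map its boundary circle to the difference of the two circles in $S^1\wedge\{0,1\}_+$; this loop bounds a disc in $S^1\wedge[0,1]_+$. The resulting self-map of $(D^2,S^1)$ has degree one, so it is homotopic to the identity.

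Smashing a pair with $S^1$ smashes $(M,M')^{\wedge L}$ with the permutation sphere $(S^1)^{\wedge V}$. Thus $(S^1)^{\wedge V}\wedge SL$ is an $F$-homotopy retract of $(S^1)^{\wedge V}\wedge Y_+$. This sphere is invertible as an $F$-spectrum, and the lemma follows.
\end{proof}

In particular $H_q(Y;\Z)\ne0$ by Proposition \ref{link}(a), so $\cd(\pi_1(Y))=q$.

\subsection{The group}
Let $F$ act trivially on the torus $(S^1)^q$. Form the $F$-complex
$$U=Y\cup(F\times[0,1])\cup(S^1)^q$$
by gluing $F\times\{0\}$ to the orbit of the midpoint of an edge of $Y$, and $F\times\{1\}$ to one point of the torus. It is aspherical. Define
$$X=(U\times T)/F,\qquad\pi=\pi_1(X).$$
The space $X$ fibres over $T/F$ with fibre $U$, so it is a finite aspherical complex of dimension $n$.

Its universal cover is $\tilde X=\tilde U\times\R^d$. An element of $\pi$ is a pair $(\gamma,t)$, where $t\in\Z^d$ and $\gamma$ is a lift to $\tilde U$ of the action of $t$ on $U$. Write $\rho(\gamma,t)=t$. We identify $A$ with the central subgroup $\{({\rm id},t):t\in A\}$ of $\pi$. The kernel of $\rho$ is $\pi_1(U)$, which acts freely on $\tilde U$. Hence
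\begin{equation}\label{inj}
\rho\mbox{ is injective on the stabiliser of each point of }\tilde U.
\end{equation}

The space $X$ consists of $(Y\times T)/F$ and $(S^1)^q\times T/F$, joined by a cylinder $T\times[0,1]$. Therefore
$$\pi=H_1\ast_AH_2,\qquad H_1=\pi_1\big((Y\times T)/F\big),\qquad H_2=\Z^q\times\Z^d.$$
Here $\rho|_{H_2}$ is the second projection, and $A=0\times4\Z^d\subset H_2$. Since $H_2\cong\Z^n$, we have $\cd(\pi)=n$.

Let $A_\Delta\subset G=\pi^r$ be the diagonal copy of $A$. It acts trivially on $E$, see \S\ref{sub:E}.

\subsection{The lower bounds}\label{sub:lower}
Let $K=H_1\times H_2^{r-1}\subset G$ and $m=(r-1)n$.

Suppose that $(g_1,\dots,g_r)\in K$ lies in a conjugate of $\Delta$. Then the $g_i$ are conjugate in $\pi$. In the free product $\pi/A=(H_1/A)\ast(H_2/A)$, nontrivial elements of different factors are not conjugate. So all $g_i$ lie in $A$, and they are equal because $A$ is central. Thus $K$ meets every conjugate of $\Delta$ exactly in $A_\Delta$.

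The subgroup $\pi_1(Y)\times H_2^{r-1}$ of $K$ meets $A_\Delta$ trivially. Corollary \ref{subgroup} gives
\begin{equation}\label{low1}
\pcd_r(\pi)\ge q+m=rn-d.
\end{equation}

Now suppose that $\tc_r(\pi)\le k$. The group $K/A_\Delta$ acts freely on $E$, so $E/K$ is its classifying space. By Theorem \ref{FO}, the map of classifying spaces induced by $K\to K/A_\Delta$ factors, up to homotopy, through the complex $E^{(k)}/K$ of dimension $\le k$.

Regarding $\rho(g_1)$ as an element of $\Z^d\subset H_2$, we have an automorphism
$$(g_1,g_2,\dots,g_r)\mapsto\big(g_1,\ g_2-\rho(g_1),\ \dots,\ g_r-\rho(g_1)\big)$$
of $K$. It carries $A_\Delta$ to $A\times0$. So the above map of classifying spaces is identified with the map
$$(Y\times T)/F\times(S^1)^m\longrightarrow(Y\times E(F))/F\times(S^1)^m$$
induced by an $F$-map $T\to E(F)$. Pass to $F$-covers and project away $E(F)$. We find that the projection
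$$Y\times T\times(S^1)^m\to Y\times(S^1)^m$$
factors, up to $F$-homotopy, through a free $F$-CW-complex $Y'$ of dimension $\le k$.

By Lemma \ref{retract} and the stable splitting of the torus, $\Sigma^mZ$ is a retract of $\Sigma^\infty(Y\times(S^1)^m)_+$. Hence the composition
$$\Sigma^mZ\wedge T_+\to\Sigma^mZ\to\Sigma^mW$$
factors through $\Sigma^\infty Y'_+$. It is nonzero by Proposition \ref{link}(c), and $\Sigma^mW$ is $(n-2+m)$-connected. By (S1) we must have $k\ge n-1+m$. Therefore
\begin{equation}\label{low2}
\tc_r(\pi)\ge n-1+m=rn-1.
\end{equation}

\subsection{The upper bound}
\begin{proposition}\label{upper}
One has $\pcd_r(\pi)\le rn-d$.
\end{proposition}

\begin{proof}
\emph{Step 1: dividing by the diagonal torus.}
Let $\Lambda=(\R^d)^r/\R^d$ be the quotient by diagonal translations, and put
$$B=\tilde U^r\times\Lambda,\qquad\hat B=\tilde X^r/A_\Delta,\qquad\bar G=G/A_\Delta.$$
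The space $B$ is contractible of dimension $rq+(r-1)d=rn-d$. The group $\bar G$ acts on $B$ and $\hat B$, the action on $\hat B$ is free with quotient $X^r$, and the projection $p:\hat B\to B$ is equivariant.

An element $(g_1,\dots,g_r)\in G$ fixes $(u_1,\dots,u_r,\lambda)\in B$ exactly when each $g_i$ fixes $u_i$ and $\rho(g_1)=\dots=\rho(g_r)$. By (\ref{inj}) we obtain:
\begin{itemize}
\item[$(\ast)$] if $(g_1,\dots,g_r)$ fixes a point of $B$ and some $\rho(g_i)$ lies in $A$, then $(g_1,\dots,g_r)\in A_\Delta$.
\end{itemize}

\emph{Step 2: isolating the bad isotropy.}
The action of $F$ on $U$ is free outside the vertices of $Y$ and the torus $(S^1)^q$. Take a small closed $F$-invariant regular neighbourhood of this set. The components of its preimage in $\tilde U$ are of two kinds: cones on $L$ around the lifted vertices, and neighbourhoods of the lifted tori.

A \emph{block} is a subset $\N=N_1\times\dots\times N_r\times\Lambda$ of $B$, where each $N_i$ is such a component and at least one is a cone. The blocks are disjoint and are permuted by $G$. Let $B_0$ be the complement of their interiors. After an equivariant subdivision of $U$, the space $B$ is a $G$-CW-complex with a product cell structure, in which $B_0$ and the blocks are subcomplexes.

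The stabiliser of each point $(u_1,\dots,u_r,\lambda)\in B_0$ lies in a conjugate of $\Delta$. Indeed, there are two possibilities. If some $u_i$ lies over a point of $U$ with trivial stabiliser in $F$, then the stabiliser is $A_\Delta$ by $(\ast)$. Otherwise all $u_i$ lie over the torus. The subgroup $\Z^d\subset H_2$ fixes a lift of the torus pointwise, so by (\ref{inj}) the stabiliser of $u_i$ is $c_i\Z^dc_i^{-1}$ for some $c_i\in\pi$. The stabiliser of our point is then $\{(c_1tc_1^{-1},\dots,c_rtc_r^{-1}):t\in\Z^d\}$.

By \S\ref{sub:E} there is a $G$-map
\begin{equation}\label{good}
B_0\to E^{(rn-d)}.
\end{equation}

\emph{Step 3: essential classes are supported on the blocks.}
Let $k>rn-d$ and let $c\in\Hom_G(C_k(E),M)$ be a cocycle. We must show that $f^\ast[c]=0$. Since $A_\Delta$ acts trivially on $E$, the values of $c$ are fixed by $A_\Delta$, and we may assume that $M$ is a $\bar G$-module.

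Write $H^\ast_{\bar G}$ for Borel cohomology with coefficients in $M$. Pulling $c$ back along a $\bar G$-map $B\times E(\bar G)\to E$ gives a class $\xi\in H^k_{\bar G}(B)$. Any two equivariant maps from a free complex to $E$ are equivariantly homotopic. This has two consequences. First,
$$p^\ast\xi=f^\ast[c]\quad\mbox{in}\quad H^k_{\bar G}(\hat B)=H^k(G;M).$$
Second, the restriction of $\xi$ to $B_0$ can be computed using (\ref{good}), so it is zero. Thus $\xi$ comes from $H^k_{\bar G}(B,B_0)$, and it suffices to prove that
$$p^\ast:H^k_{\bar G}(B,B_0)\to H^k_{\bar G}(\hat B,p^{-1}B_0)$$
vanishes. By excision and Shapiro's lemma, this map is the product, over the orbits of blocks, of the maps
\begin{equation}\label{local}
p^\ast:H^k_\Gamma(\N,\partial\N)\to H^k_\Gamma(p^{-1}\N,p^{-1}\partial\N).
\end{equation}
Here $\Gamma\subset\bar G$ is the stabiliser of the block $\N$, and $\partial$ denotes the frontier.

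\emph{Step 4: the local calculation.}
Choose $i$ such that the factor $N_i$ of $\N$ is a cone. Let $\theta:\Gamma\to F$ send $(g_1,\dots,g_r)$ to $\rho(g_i)$ modulo $A$. The group $\Gamma$ acts on the cone $N_i$ through $\theta$. The map $p$, together with the $i$-th $\R^d$-coordinate taken modulo $A$, gives a $\Gamma$-homeomorphism $\hat B\cong B\times T$, where $\Gamma$ acts on $T$ also through $\theta$. Since $N_i/\partial N_i=SL$, the map (\ref{local}) is induced by the projection
$$C_\ast(Z)\otimes C_\ast(T)\otimes C'_\ast\to C_\ast(Z)\otimes C'_\ast,$$
where $C'_\ast$ is the relative cellular chain complex of $\prod_{s\ne i}(N_s,\partial N_s)\times\Lambda$. The complex $C'_\ast$ lies in degrees $\le rn-d-q$.

By Proposition \ref{link}(b), this projection factors, in the derived category of $\Z[\Gamma]$, through $C''_\ast\otimes C'_\ast$, where $C''_\ast$ is a bounded complex of free $\Z[F]$-modules in degrees $\le q$.

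Let $S\subset\Gamma$ be the stabiliser of a cell of $C'_\ast$. It also fixes the apex of $N_i$, so it fixes a point of $B$. By $(\ast)$, $\theta$ is injective on $S$. Hence
$$\Z[F]\otimes\Z[\Gamma/S]\cong{\rm Ind}_S^\Gamma\,\Z[F]$$
is a free $\Z[\Gamma]$-module. Thus $C''_\ast\otimes C'_\ast$ is a bounded complex of free $\Z[\Gamma]$-modules in degrees $\le rn-d<k$. Its $k$-th hypercohomology with coefficients in $M$ vanishes, and so does the map (\ref{local}).
\end{proof}

Proposition \ref{upper} and (\ref{low1}) give $\pcd_r(\pi)=rn-d$. Then (\ref{top}) and (\ref{low2}) give $\tc_r(\pi)=rn-1$. This proves Theorem \ref{gap} for $j=1$.

\subsection{The general case}\label{sub:general}
Given $1\le j\le l$, put $d=l-j+1$ and $b=j-1$. Let $\pi$ and $n=3d+5$ be as above, and let $\pi'=\pi\times\Z^b$. Its classifying space $X\times(S^1)^b$ has dimension $n'=n+b=3l-2j+7$. Since $\pi'$ contains $\Z^{n'}$, we have $\cd(\pi')=n'$.

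The group $(\pi')^r=G\times(\Z^b)^r$ acts on $E\times((\R^b)^r/\R^b)$, and every isotropy group lies in a conjugate of the diagonal. Take the product of a map as in Theorem \ref{FO}, or of a chain map as in Lemma \ref{chain}(c), with the projection $(\R^b)^r\to(\R^b)^r/\R^b$. Using \S\ref{sub:E} we obtain
$$\tc_r(\pi')\le rn-1+(r-1)b=rn'-j,\qquad\pcd_r(\pi')\le rn-d+(r-1)b=rn'-l.$$

For the reverse inequalities, replace $K$ by $K\times(0\times(\Z^b)^{r-1})$. This subgroup still meets every conjugate of the diagonal exactly in $A_\Delta$. So the argument of \S\ref{sub:lower} applies with $m=(r-1)n'$, and gives
$$\tc_r(\pi')\ge n-1+m=rn'-j,\qquad\pcd_r(\pi')\ge q+m=rn'-l.$$
This completes the proof of Theorem \ref{gap}. \qed

\section{Other cohomological bounds}

\subsection{}
Suppose that $\pcd_r(\pi)\le k$. By Lemma \ref{chain}(c), the homomorphism $H^\ast(G;M)\to H^\ast_G(E^{(k)};M)$ is split injective for every $G$-module $M$. The $(k+1)$-fold join of $G/\Delta$ and the skeleton $E^{(k)}$ admit $G$-maps to each other, see \cite[\S4]{FO}. So no nonzero cohomology class of $X^r$ vanishes on the $(k+1)$-fold fibrewise join of $X^I\to X^r$. Consequently neither products of zero-divisors nor weights of cohomology classes, with any local coefficients, give a lower bound larger than $rn-l$ for the spaces of Theorem \ref{gap}.

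The upper bound $\tc_r(\pi)\le\max\{3,\cd_\D(\pi^r)\}$ of \cite[Corollary 3.2]{FO} is not sharp for these spaces either. The vertex $0\in Y$ is fixed by $F$, so $K/A_\Delta$ contains a copy of $F$. In any model of $E_\D(G)$, this finite group acts freely on the contractible set of $A_\Delta$-fixed points. Hence every model is infinite dimensional, and $\cd_\D(\pi^r)=\infty$.

\subsection{}
Two questions are left open. The least dimension of a finite aspherical complex violating (\ref{hope}) lies between $3$ and $11$, by Corollary \ref{pairs} and Theorem \ref{gap}, and we have not determined it. Our examples also depend on singular links, and we do not know whether (\ref{hope}) holds for closed aspherical manifolds.

\end{document}
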